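# Cancel or spread: a short proof of near-optimal Cayley expanders for abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalan and Moshkovitz constructed ε-biased sets in $G^n$ of size $n(\log|G|)^{O(1)}/\varepsilon^{2+o(1)}$ for every finite abelian group $G$. We give a new and shorter proof. The construction is an ordinary random walk on one Ramanujan graph, in which the group element collected at a vertex depends on the edges by which the walk enters and leaves. The analysis is one moment estimate and one recursive inequality.

## 1. Introduction

A multiset $S$ in a finite abelian group $\Gamma$ is *ε-biased* if $|\mathbb E_{x\in S}\,\chi(x)|\le\varepsilon$ for every nontrivial character $\chi$. The symmetric multiset $S\cup(-S)$ is then also ε-biased. Its Cayley graph has two-sided spectral gap at least $1-\varepsilon$, so it generates $\Gamma$ when $\varepsilon<1$.

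Throughout, $\Gamma$ is given by generators $g_1,\dots,g_k$ and an integer $\ell\ge2$ such that every element has order at most $2^\ell$. A group operation counts as one step. Logarithms are binary, and all implied constants are absolute.

**Theorem 1.** *For $0<\varepsilon\le 1/4$, one can construct an ε-biased multiset in $\Gamma$ of size $k\,\ell^{O(1)}/\varepsilon^{2+o(1)}$ in deterministic time $\mathrm{poly}(k,\ell,1/\varepsilon)$. The $o(1)$ depends only on $\varepsilon$ and tends to $0$ with it.*

Taking $\Gamma=G^n$, $k=O(n\log|G|)$ and $\ell=O(\log|G|)$ gives the main theorem of Jalan and Moshkovitz [JM]. As in their paper, the output may have multiplicities, and the given generating set of $G$ has $O(\log|G|)$ elements, as every irredundant one does.

### Previous proofs

Random multisets of size $O(\log|\Gamma|/\varepsilon^2)$ are ε-biased [AR]. Rozenman and Wigderson proposed labelling the vertices of an expander by a set of moderate bias and summing the labels along a walk (see [TS]). Even for a Ramanujan graph, this guarantees only the exponent $4+o(1)$. Two routes to $2+o(1)$ were known.

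The first is the **wide replacement product**. Ta-Shma [TS] used it for $\mathbb F_2^n$, and it was extended to abelian groups in [JM] and to arbitrary groups in [JMRW]. Richelson and Roy [RR] reanalysed it using the expander mixing lemma. Cohen and Cohen [CC] improved its $o(1)$ term for $\mathbb F_2^n$.

The second, and the simplest we know of, is the **free expander walk** of Hsieh, Mohanty and Zhang [HMZ], stated for $\mathbb F_2^n$. It needs a family of graphs all of whose signed sums are near-Ramanujan, supplied by a theorem of O'Donnell and Wu [OW]. The walk follows a schedule containing every word of a given length in these graphs. One shows that most words are "contractive" on every subinterval, and then bounds the norm of a contractive word.

### What is new

The construction and its analysis are new. We store a short pseudorandom table of group elements at each vertex, and use it to label the *turns* through that vertex. For a fixed character there are two cases.

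* **Cancel.** At almost every vertex, the phases of the turns form a matrix of norm about $D^{-1/2}$, where $D$ is the degree.
* **Spread.** The other vertices form a tiny set. There we discard the phases, because the plain random walk spreads mass out of a tiny set at the same rate, about $D^{-1/2}$ per step.

There is no graph product, inner graph, compatibility condition, special family of graphs, or schedule. We use only the classical spectral bound for a single Ramanujan graph. In particular, we never track how the phases move mass into and out of the constant functions, which is the central task in both earlier routes.

Section 3 contains the whole new argument. Section 4 builds, by standard means, the crude starting set that any amplification needs. Together they prove Theorem 1. Section 5 is optional: it recovers the precise $o(1)$ term found in the proof in [JM]. Our method uses scalar phases, so it does not give the nonabelian results of [JMRW].

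The idea of bounding blocks of $s$ steps while losing only $O(1)$ of them comes from [BT, TS]. Small-bias spaces were used to label graphs, in a different way, in work on lifts [BL, JMOPT].

## 2. Standard ingredients

Eigenvalues of a graph are those of its random walk matrix. We quote two facts.

**Fact A (Ramanujan graphs [LPS]).** *Let $p<q$ be primes congruent to $1$ modulo $4$, and let $D=p+1$. In time $\mathrm{poly}(q)$ one can construct a connected undirected $D$-regular Cayley graph on $q(q^2-1)$ or $q(q^2-1)/2$ vertices, all of whose eigenvalues other than $\pm1$ have absolute value at most $2/\sqrt D$.*

For large $x$, the interval $[x,2x]$ contains a prime congruent to $1$ modulo $4$. So for any $N$, the number of vertices can be chosen between $N$ and $O(N+D^3)$.

**Fact B (expanders of every size).** *For every $N$ and $0<\eta\le1/2$, one can construct in time $\mathrm{poly}(N,1/\eta)$ a regular undirected multigraph on $N$ vertices, of degree $\eta^{-O(1)}$, in which all eigenvalues but one have absolute value at most $\eta$.*

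For this, take a power of a constant-degree expander on $N$ vertices, for example from [Al, Theorem 1.3]. For bounded $N$, take the complete graph with loops.

Our starting point is a set with an unspecified polynomial dependence on the bias. It is constructed in Section 4.

**Lemma 2 (starting set).** *For $0<\delta\le1/2$, one can construct a δ-biased multiset in $\Gamma$ of size $k(\ell/\delta)^{O(1)}$ in time $\mathrm{poly}(k,\ell,1/\delta)$.*

## 3. Proof of Theorem 1

### The construction

Let $s\ge4$ and $t\ge1$ be integers, chosen below. Let $p$ be the least prime with $p\ge s^{4s}$ and $p\equiv1\pmod 4$. Put
$$D=p+1,\qquad \lambda=D^{-1/2+1/s}.$$
Then $D^{1/s}\ge s^4$, $\ \log D=O(s\log s)$, and $2/\sqrt D\le\lambda\le1$.

1. Apply Lemma 2 to the group $\Gamma^D$, which has $kD$ generators, to get a $D^{-s^2}$-biased multiset $X$. Its members are tables $x=(x_j)_{j\in\mathbb Z_D}$ with entries in $\Gamma$.

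2. Take a graph from Fact A with vertex set $V$ and generators $(\sigma_j)_{j\in\mathbb Z_D}$, where $|X|\le|V|=O(|X|+D^3)$. Assign a table $x^v\in X$ to each vertex $v$, as evenly as possible. Each member of $X$ is used at most $2|V|/|X|$ times.

3. For every $v_1\in V$ and $j_0,\dots,j_t\in\mathbb Z_D$, follow the walk $v_{r+1}=v_r\sigma_{j_r}$, and put into $S$ the element
$$\sum_{r=1}^{t}x^{v_r}_{\,j_r-j_{r-1}}.$$

Thus $|S|=|V|D^{t+1}$.

### Almost all tables are good

Fix a nontrivial character $\chi$ of $\Gamma$ and a primitive $D$-th root of unity $\omega$. For $a\in\mathbb Z_D$, put
$$Z_a(x)=\mathbb E_{j\in\mathbb Z_D}\,\omega^{aj}\chi(x_j).$$
Call a table $x$ *bad* if $|Z_a(x)|>\lambda$ for some $a$.

**Lemma 3.** *At most a $2D^{1-s}$ fraction of the tables in $X$ are bad.*

*Proof.* Let $h=s^2$. Expanding the power gives
$$\mathbb E_{x\in X}|Z_a(x)|^{2h}\le \mathbb E_{j_1,\dots,j_{2h}}\Big|\mathbb E_{x\in X}\,\chi\big(x_{j_1}+\dots+x_{j_h}-x_{j_{h+1}}-\dots-x_{j_{2h}}\big)\Big|.$$
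If some index occurs exactly once, the function of $x$ on the right is a nontrivial character of $\Gamma^D$. Its average then has absolute value at most $D^{-h}$.

Every other tuple takes at most $h$ distinct values, so there are at most $D^hh^{2h}$ of them among the $D^{2h}$ tuples. Since $h^{2h}=s^{4s^2}\le D^s$, the moment is at most $D^{-h}+D^{s-h}\le2D^{s-h}$.

As $\lambda^{2h}=D^{2s-h}$, Markov's inequality gives $\Pr[|Z_a|>\lambda]\le2D^{-s}$. Now sum over the $D$ values of $a$. ∎

Let $B$ be the set of vertices whose tables are bad. Its density $\mu=|B|/|V|$ is at most $4D^{1-s}$.

### Cancel or spread

Functions carry the $L^2$ norm of the uniform probability measure, and operators carry the induced norm. Define an operator on functions $f:V\times\mathbb Z_D\to\mathbb C$ by
$$(Tf)(v,i)=\mathbb E_{j}\ \chi(x^v_{j-i})\,f(v\sigma_j,j).$$
Iterating the definition gives
$$\big|\mathbb E_{y\in S}\,\chi(y)\big|=\big|\mathbb E_{v,i}\,(T^t\mathbf 1)(v,i)\big|\le\|T^t\|.\tag{1}$$

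**Lemma 4.** *For every $r\ge1$,*
$$\|T^r\|\le\lambda\|T^{r-1}\|+\lambda^{r-1}+2\sqrt\mu .$$

*Proof.* Let $P$ be multiplication by the indicator of $v\in B$. Then
$$T^r=(I-P)T\cdot T^{r-1}+PT^r.$$
So it suffices to show that $\|(I-P)T\|\le\lambda$ and $\|PT^r\|\le\lambda^{r-1}+2\sqrt\mu$.

Given $f$, put $F(v)=(\mathbb E_j|f(v\sigma_j,j)|^2)^{1/2}$. Each map $v\mapsto v\sigma_j$ permutes $V$, so $\|F\|=\|f\|$.

*Cancel.* The vector $(Tf)(v,\cdot)$ is the image of $(f(v\sigma_j,j))_j$ under the circulant matrix $(\chi(x^v_{j-i})/D)_{i,j}$. This matrix has the orthonormal eigenbasis $(\omega^{aj})_j$, $a\in\mathbb Z_D$, with eigenvalues $Z_a(x^v)$. For $v\notin B$ we therefore have $\|(Tf)(v,\cdot)\|\le\lambda F(v)$. Hence $\|(I-P)Tf\|\le\lambda\|f\|$.

*Spread.* Let $A$ be the random walk matrix of the graph, so $(AF)(v)=\mathbb E_jF(v\sigma_j)$. By Cauchy–Schwarz, $|(Tf)(v,i)|\le F(v)$. The triangle inequality and induction then give
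$$|(T^rf)(v,i)|\le(A^{r-1}F)(v).$$
Expand $A^{r-1}F$ in eigenfunctions of $A$. The graph is connected, so the eigenvalues $\pm1$ contribute at most two terms: a constant and, if the graph is bipartite, a multiple of the $\pm1$-valued function of the bipartition. Each of these terms is bounded pointwise by $\|F\|$, so its restriction to $B$ has norm at most $\sqrt\mu\,\|F\|$. By Fact A, the sum of the other terms has norm at most $\lambda^{r-1}\|F\|$. Hence $\|PT^rf\|\le(\lambda^{r-1}+2\sqrt\mu)\|f\|$. ∎

### Conclusion

For $1\le r\le s$ we have $2\sqrt\mu\le4D^{-(s-1)/2}\le4\lambda^{r-1}$. Lemma 4 thus gives $\|T^r\|\le\lambda\|T^{r-1}\|+5\lambda^{r-1}$. Starting from $\|T^0\|=1$, we get
$$\|T^s\|\le\lambda^s+5s\lambda^{s-1}\le6s\lambda^{s-1}=6s\,D^{-1/s}\,D^{-(s-3)/2}\le D^{-(s-3)/2}.$$

Let $b$ be the least integer with $D^{-b(s-3)/2}\le\varepsilon$, and put $t=bs$. Since $\|T^t\|\le\|T^s\|^b$, inequality (1) shows that $S$ is ε-biased. By the minimality of $b$, we have $D^t\le D^s\varepsilon^{-2s/(s-3)}$. Therefore
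$$|S|\le|X|\cdot D^{O(s)}\cdot\varepsilon^{-2-6/(s-3)}.\tag{2}$$

Lemma 2 gives $|X|\le k\ell^{O(1)}D^{O(s^2)}$. Put $L=\log(1/\varepsilon)$ and $s=\max\{4,\lceil(L/\log L)^{1/4}\rceil\}$. Then $D^{O(s^2)}=2^{O(s^3\log s)}=\varepsilon^{-O(1/s)}$, so
$$|S|\le k\,\ell^{O(1)}\,\varepsilon^{-2-O(1/s)}.$$
Here $s\to\infty$ as $\varepsilon\to0$, and all three steps of the construction take time $\mathrm{poly}(k,\ell,1/\varepsilon)$. This proves Theorem 1. ∎

## 4. The starting set: proof of Lemma 2

The tools here are standard: concatenated codes [Fo], multiplication by powers of two (compare [AIKPS]), and derandomized squaring [RV, CMR].

**Step 1: a code that is good modulo every prime.** We construct a list of $34k$ vectors $a\in\mathbb Z^k$ with the following property. For every prime $p$ and every nonzero $u\in\mathbb F_p^k$, at least $k$ of the vectors satisfy $a\cdot u\ne0$ in $\mathbb F_p$.

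The $2k$ vectors $(1,z,\dots,z^{k-1})$, $1\le z\le2k$, handle all primes $p>2k$. This is because a nonzero polynomial of degree less than $k$ has fewer than $k$ roots.

For $p\le2k$, let $r$ be least with $p^r\ge2k$. Then $r\le k$ and $p^r\le4k^2$. Choose $r$ vectors in $\mathbb F_p^{8r}$ one by one, each at Hamming distance at least $r$ from the span of its predecessors. At most $p^r\binom{8r}{r}p^r\le p^{2r}(8e)^r<p^{8r}$ vectors are excluded at each stage, so exhaustive search succeeds in time $\mathrm{poly}(k)$. The span is a code of dimension $r$ and distance at least $r$.

Use it as the inner code for the Reed–Solomon code over $\mathbb F_{p^r}$ of dimension $\lceil k/r\rceil$ and length $2\lceil k/r\rceil$. The concatenated code is $\mathbb F_p$-linear, has length at most $32k$, and has dimension and distance at least $k$. Passing to a subcode and padding with zeros gives a $32k\times k$ generator matrix over $\mathbb F_p$.

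Combine these matrices, for all $p\le2k$, into one integer matrix by the Chinese remainder theorem. Its rows are the other $32k$ vectors. All entries have $\mathrm{poly}(k)$ bits.

**Step 2: bias $1-\Omega(1/\ell)$.** For each $a$ in the list, put $y_a=\sum_ia_ig_i$. Let $\chi$ be a nontrivial character. Some power $\psi$ of $\chi$ has prime order $p$. Write $\psi(g_i)=\zeta^{u_i}$, where $\zeta$ is a primitive $p$-th root of unity and $u\in\mathbb F_p^k$ is nonzero. By Step 1, at least $k$ of the vectors $a$ have $\psi(y_a)\neq1$, and hence $\chi(y_a)\ne1$.

For such an $a$, the number $\chi(y_a)$ has argument $2\pi\theta$ with $2^{-\ell}\le|\theta|\le1/2$. So some $0\le j<\ell$ satisfies $1/4\le2^j|\theta|\le1/2$, and then $\operatorname{Re}\chi(2^jy_a)\le0$.

Let $S_0$ contain the four elements $0,\ 0,\ 2^jy_a,\ -2^jy_a$ for every $a$ and every $0\le j<\ell$. Then $|S_0|=O(k\ell)$, and
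$$\mathbb E_{S_0}\chi=\mathbb E_{a,j}\,\frac{1+\operatorname{Re}\chi(2^jy_a)}2\in\Big[0,\ 1-\frac1{68\ell}\Big].$$

**Step 3: derandomized squaring.** Given a β-biased multiset, place a graph from Fact B on it, and form the multiset of sums $y+y'$ over directed edges $(y,y')$. This multiplies the size by $\eta^{-O(1)}$.

On the old multiset, a nontrivial character is its mean $c$ plus a mean-zero function of squared norm $1-|c|^2$. Its mean on the new multiset therefore has absolute value at most $|c|^2+\eta(1-|c|^2)$. So the new multiset has bias at most
$$\beta'=\beta^2+\eta(1-\beta^2).$$

Start from $S_0$ and use $\eta=1/10$. While $\beta\ge1/4$, we have $1-\beta'=\frac9{10}(1+\beta)(1-\beta)\ge\frac98(1-\beta)$. So $O(\log\ell)$ rounds reach bias $1/4$, and they multiply the size by $\ell^{O(1)}$.

From then on use $\eta=\beta^2$, so that $\beta'\le2\beta^2$. The successive bias bounds are $\beta_i=2^{-2^i-1}$ for $i=0,1,\dots$. Stop at the first $m$ with $\beta_m\le\delta$. These rounds multiply the size by $\prod_{i<m}\beta_i^{-O(1)}=2^{O(2^m)}=\delta^{-O(1)}$. ∎

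## 5. Optional: the precise $o(1)$ term of [JM]

Theorem 1 is now proved, with $o(1)=O((\log L/L)^{1/4})$, where $L=\log(1/\varepsilon)$. The corresponding term is $O(1/\sqrt{\log L})$ in [HMZ] and $O((\log L/L)^{1/3})$ in [JM]. Our walk attains the latter if we use a smaller set of tables.

**Proposition 5.** *Theorem 1 holds with $o(1)=O((\log L/L)^{1/3})$.*

*Proof.* Section 3 used the bias of $X$ only through the conclusion of Lemma 3. Take $s=\max\{s_0,\lceil(L/\log L)^{1/3}\rceil\}$ for a large constant $s_0$. Then $D^{O(s)}=2^{O(s^2\log s)}=\varepsilon^{-O(1/s)}$. By (2), it suffices to obtain the conclusion of Lemma 3 with $|X|\le k\ell^{O(1)}D^{O(s)}$.

Let $w=\lceil s\log D\rceil=O(s^2\log s)$. For $c\in\{0,1\}^w$ and $z\in\mathbb C^w$, write $z^c=\prod_iz_i^{c_i}$. We first find vectors $c^{(j)}\in\{0,1\}^w$, $j\in\mathbb Z_D$, such that
$$\Big|\mathbb E_j\,\omega^{aj}\big(z^{c^{(j)}}-\mathbb E_c\,z^c\big)\Big|=O\Big(\sqrt{w\log w/D}\Big)\tag{3}$$
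for all $a\in\mathbb Z_D$ and all $z$ with $|z_1|=\dots=|z_w|=1$.

We use the method of conditional expectations [Ra]. For now, let each $z_i$ range over the $w$-th roots of unity. Consider the real and imaginary parts of the functions $(j,c)\mapsto\omega^{aj}(z^c-\mathbb E_{c'}z^{c'})$, and their negatives. This gives $R=4Dw^w$ functions $\phi(j,c)$ with values in $[-2,2]$, each of mean zero in $c$. Put $\gamma=\sqrt{(\ln R)/D}$, which is at most $1/4$ for large $s_0$.

Choose $c^{(0)},c^{(1)},\dots$ in turn, with $c^{(j)}$ minimizing
$$\sum_\phi\ \prod_{i\le j}\big(1+\gamma\,\phi(i,c^{(i)})\big)$$
to within an additive error of $1$. This takes time $2^{O(w\log w)}\le\mathrm{poly}(1/\varepsilon)$. The sum starts at $R$, and a uniformly random $c^{(j)}$ preserves it in expectation. Its final value is therefore at most $R+D\le2R$. Since $1+x\ge e^{x-x^2}$ for $|x|\le1/2$, every $\phi$ satisfies
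$$\gamma\sum_j\phi(j,c^{(j)})\le\ln(2R)+4\gamma^2D.$$
Dividing by $\gamma D$ proves (3) when the $z_i$ are $w$-th roots of unity.

The expression inside the absolute value in (3) is affine in each $z_i$. For any $\alpha,\beta\in\mathbb C$, some $w$-th root of unity $\zeta$ satisfies $|\alpha+\beta\zeta|\ge\cos(\pi/w)(|\alpha|+|\beta|)$. Replacing the coordinates one at a time thus extends (3) to all required $z$, at the cost of a factor $\cos(\pi/w)^{-w}=O(1)$.

Now take a $2^{-w}$-biased multiset $Y$ in $\Gamma^w$ from Lemma 2. Let $X$ consist of the tables $(c^{(j)}\cdot y)_{j\in\mathbb Z_D}$ for $y\in Y$. Its size is $k\ell^{O(1)}D^{O(s)}$. For nontrivial $\chi$, separating the cases $c=c'$ and $c\ne c'$ gives
$$\mathbb E_{y}\,|\mathbb E_c\,\chi(c\cdot y)|^2=\mathbb E_{c,c'}\,\mathbb E_y\,\chi((c-c')\cdot y)\le2^{-w}+2^{-w}\le2D^{-s}.$$
By Markov's inequality, $|\mathbb E_c\,\chi(c\cdot y)|\le D^{-1/2}$ for all but a $2D^{1-s}$ fraction of $y$. For each $y$ satisfying this bound, apply (3) with $z_i=\chi(y_i)$. The corresponding table $x$ has
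$$|Z_a(x)|\le O(s\log s)\,D^{-1/2}\le s^4D^{-1/2}\le\lambda$$
for every $a$, so it is not bad. ∎
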